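# Most robust and fragile two-qubit entangled states under arbitrary local channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which two-qubit states of given entanglement retain the least, or the most, entanglement under local noise. For every pair of local channels, we prove that the smallest final concurrence at a fixed initial concurrence is attained by a rank-two state of W type or by a pure state. At fixed negativity, both extremes are attained at rank at most two. For every one-sided channel, a most fragile state is an amplitude-damped Bell state. This extends the evolution equation of Konrad *et al.* to mixed states. If the state has concurrence $c$ and the channel leaves a Bell state with concurrence $g$, the possible final concurrences fill exactly the interval from $\max\{0,\,gc-\sqrt{\ell(1-\ell)(1-c^2)}\}$ to $gc$, where $\ell=\max\{g^2,1/2\}$. For depolarizing channels of arbitrary strengths, we prove that the ansatz inferred numerically by Pang *et al.* solves all four extremal problems. It does so at every time, and not only at the time of sudden death.

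## I. Introduction

Entanglement has to be stored or transmitted before it is used, and meanwhile each subsystem is exposed to its own environment. Such local noise can destroy the entanglement in a finite time, which is known as entanglement sudden death (ESD) [1].

A basic law for this decay is due to Konrad *et al.* [2]. Suppose that a channel acting on one qubit leaves a Bell state with concurrence $g$. It then takes every pure state of concurrence $c$ to a state of concurrence $gc$. For mixed states $gc$ is only an upper bound, and the channel can even reverse the order of two states [3]. Yu, Yi and Song [4] gave a lower bound, but it depends on the whole initial density matrix.

Pang, Zhang, Jiang, Liang and Chen [5] asked for the most robust entangled states (MRES) and the most fragile entangled states (MFES) at fixed concurrence or negativity, under local depolarizing channels. They proved that pure states are the most robust at fixed concurrence, and also at fixed negativity if the channel is one-sided. Their other results, including all their MFES, come from optimizing over a two-parameter ansatz whose sufficiency was inferred from random samples. Sampling also underlies the two-qubit bounds on the speed of disentanglement in [6], and was used for other channels in [7]. For general local noise, Filippov, Frizen and Kolobova [8] treated the longest-lived state when the initial entanglement is unconstrained.

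This leaves the question of how much entanglement is *guaranteed* to survive when only its initial amount is known. Convexity reduces the largest final concurrence to a problem about pure states, but gives no such reduction for the smallest.

In the present work we find the missing reduction for arbitrary local channels. Sec. II fixes the notation and proves the reduction. In Sec. III we obtain the MFES of every one-sided channel, and the sharp lower counterpart of the bound in [2]. In Sec. IV we prove the ansatz of [5] and extend it to all times. The last section summarizes the results and states what remains open.

## II. Notations and definitions

### A. Channels and robustness

We consider maps $\Lambda=\Phi_1\otimes\Phi_2$, where each $\Phi_i$ is a completely positive (CP) qubit map. A channel is a trace-preserving CP map. Outputs of other CP maps are left unnormalized. A depolarizing channel multiplies the Bloch vector of qubit $i$ by $s_i\in[0,1]$.

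For a semigroup $\Lambda_t$ of local channels, let $T(\rho)$ be the ESD time. The robustness used in [5], following [9], is $\mathcal R=1-e^{-T}$. The model of [5] has $s_{1,2}=e^{-(1\pm\Delta)t}$ with $\Delta\in[0,1]$.

Separable states stay separable, so $T(\rho)\le t$ exactly when $\Lambda_t\rho$ is separable. Fix the initial entanglement. If a family of states contains a minimizer (maximizer) of the final entanglement for every $t$, then it gives the same infimum (supremum) of $\mathcal R$ as the set of all states. We therefore solve the stronger problem of extremizing the final entanglement for a fixed $\Lambda$, and call its solutions MFES and MRES.

### B. Measures of entanglement

The symmetric bilinear form
$$
\{\phi,\chi\}=\phi_{00}\chi_{11}+\phi_{11}\chi_{00}-\phi_{01}\chi_{10}-\phi_{10}\chi_{01}
$$
satisfies $\{\phi,\phi\}=0$ exactly for product vectors. For $\sigma=\sum_j|\phi_j\rangle\langle\phi_j|$, let $\omega_1\ge\dots\ge\omega_4$ be the leading singular values of the matrix $\tau_{jk}=\{\phi_j,\phi_k\}$, padded with zeros if necessary. They do not depend on the decomposition. The concurrence is [10]
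$$
\mathcal C=[\hat{\mathcal C}]_+,\qquad \hat{\mathcal C}(\sigma)=\omega_1-\omega_2-\omega_3-\omega_4, \tag{1}
$$
where $[x]_+=\max\{0,x\}$. It is continuous, homogeneous and convex, and vanishes exactly on separable operators. Hence adding a separable operator cannot increase it. Conjugation by $A\otimes B$ multiplies $\hat{\mathcal C}$ by $|\det A\det B|$.

The partial transpose $\rho^{T_2}$ has at most one negative eigenvalue, and $\rho$ is separable if and only if $\rho^{T_2}\ge0$, or equivalently $\det\rho^{T_2}\ge0$ [11]. The negativity $\mathcal N(\rho)=2[-\lambda_{\min}(\rho^{T_2})]_+$ is continuous and convex.

We need Verstraete's variational formula [12] for positive definite $\sigma$:
$$
\hat{\mathcal C}(\sigma)=\max_{|\{q,q\}|=2}\big(-\langle q|\sigma^{T_2}|q\rangle\big). \tag{2}
$$
We include a proof of this signed version. Both sides are invariant under $A\otimes B$ with $\det A=\det B=1$, and such a transformation makes $\sigma$ Bell diagonal [13]. Then $\sigma^{T_2}$ is Bell diagonal with eigenvalues $\frac12\mathrm{Tr}\,\sigma-\omega_j$. The first equals $-\hat{\mathcal C}/2$, and the others are at least $|\hat{\mathcal C}|/2$. With suitable phases of the Bell vectors, $\{q,q\}=\sum_jq_j^2$. Thus
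$$
|q_1|^2-\sum_{j>1}|q_j|^2\le2\le\sum_j|q_j|^2 .
$$
This gives $\langle q|\sigma^{T_2}|q\rangle\ge-\hat{\mathcal C}$ for either sign of $\hat{\mathcal C}$, with equality at $q=(\sqrt2,0,0,0)$.

We call a state *axial* if its only off-diagonal entries are $\rho_{00,11}$ and its conjugate. In terms of its populations $p_{ij}$, put
$$
m=p_{01}+p_{10},\quad u=p_{01}-p_{10},\quad v=p_{00}-p_{11},\quad Z=2|\rho_{00,11}| .
$$
Positivity means $|u|\le m$ and $\sqrt{v^2+Z^2}\le1-m$, and the two measures are
$$
\mathcal C=\big[Z-\sqrt{m^2-u^2}\big]_+,\qquad \mathcal N=\big[\sqrt{u^2+Z^2}-m\big]_+ . \tag{3}
$$

### C. Ansatz states and their sufficiency

The ansatz of [5] is
$$
\rho_{ansatz}(r,\theta)=r|\psi(\theta)\rangle\langle\psi(\theta)|+(1-r)|01\rangle\langle01|, \tag{4}
$$
with $|\psi(\theta)\rangle=\cos\theta|00\rangle+\sin\theta|11\rangle$. For general channels we allow one more amplitude. Let $\mathcal W$ be the compact set of states that are equivalent under local unitaries (LU) to
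$$
|\phi\rangle\langle\phi|+b|01\rangle\langle01|,\qquad |\phi\rangle=\phi_{00}|00\rangle+\phi_{01}|01\rangle+\phi_{11}|11\rangle,\quad b\ge0. \tag{5}
$$
These are the two-qubit reductions of three-qubit W-class states [14] and their limits. They include all pure states, and their concurrence is $2|\phi_{00}\phi_{11}|$.

Our basic result is the following. *Let $\Lambda$ be any product of two CP qubit maps, and let $\rho_0$ be any entangled state.*

*(i) There is a state $\rho\in\mathcal W$ with $\mathcal C(\rho)=\mathcal C(\rho_0)$ and $\mathcal C(\Lambda\rho)\le\mathcal C(\Lambda\rho_0)$.*

*(ii) There are states $\rho_\pm$ of rank at most two with $\mathcal N(\rho_\pm)=\mathcal N(\rho_0)$ and $\mathcal C(\Lambda\rho_-)\le\mathcal C(\Lambda\rho_0)\le\mathcal C(\Lambda\rho_+)$.*

The fourth case is settled by the argument of [5]. Every state is a mixture of pure states with the same concurrence [10], so some MRES for concurrence is pure.

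The proof has four steps. In the first two we assume that $\Lambda\rho>0$ for all states $\rho$. We put $y=\mathcal C(\Lambda\rho_0)$ and consider the compact convex set of states
$$
\mathcal S=\{\rho:\ \mathcal C(\Lambda\rho)\le y\}.
$$

*Step 1: the extreme points of $\mathcal S$ have rank at most two.* We use a dimension count of the kind familiar from semidefinite programming and from states with positive partial transpose [15].

Let $\rho$ be extreme and $\sigma=\Lambda\rho$. If $\hat{\mathcal C}(\sigma)<y$, all nearby states lie in $\mathcal S$, so $\rho$ is pure. Otherwise $\hat{\mathcal C}(\sigma)=y\ge0$. By the Takagi factorization, $\sigma=YY^\dagger$ for an invertible $4\times4$ matrix $Y$ whose columns have
$$
\tau=D=\mathrm{diag}(\omega_1,-\omega_2,-\omega_3,-\omega_4).
$$
Define
$$
L=\{YSY^\dagger:\ S\text{ real symmetric},\ \mathrm{Tr}\,DS=0\}.
$$
This space has real dimension 9, and so has codimension 7 among Hermitian operators.

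For small $S$, the columns of $Y\sqrt{I+S}$ decompose $\sigma+YSY^\dagger$. Their $\tau$ matrix is $\sqrt{I+S}\,D\sqrt{I+S}$. It is real symmetric, has one positive and three negative eigenvalues, and has trace $y\ge0$. By (1), $\hat{\mathcal C}$ equals this trace. Thus $\hat{\mathcal C}=y$ on $\sigma+L$ near $\sigma$.

If $\rho$ had rank at least three, the Hermitian operators $H$ on its support would form a space of dimension at least 9. The conditions $\Lambda H\in L$ and $\mathrm{Tr}\,H=0$ are 8 real linear equations, so they would have a solution $H\ne0$. Then $\rho\pm\epsilon H\in\mathcal S$ for small $\epsilon$, which contradicts extremality.

*Step 2: an extreme point that maximizes $\mathcal C$ on $\mathcal S$ belongs to $\mathcal W$.* Such a point $\rho$ exists because $\mathcal C$ is convex, and $\mathcal C(\rho)\ge\mathcal C(\rho_0)>0$. By Step 1 we may assume that its support $V$ is two-dimensional and that $\hat{\mathcal C}(\Lambda\rho)=y$.

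Suppose first that $\{\cdot,\cdot\}$ is degenerate on $V$. Then some nonzero $e\in V$ satisfies $\{e,V\}=0$. It is a product vector, and an LU transformation takes it to a multiple of $|01\rangle$. No vector of $V$ then has a $|10\rangle$ component, and a Cholesky decomposition of $\rho$ on $V$ gives (5).

It remains to exclude a nondegenerate form. In that case $V$ is spanned by product vectors $a_0\otimes b_0$ and $a_1\otimes b_1$. Their pairing $\det(a_0,a_1)\det(b_0,b_1)$ is nonzero, so $(a_0,a_1)$ and $(b_0,b_1)$ are bases. Take these four vectors of unit length, and put $e_{ij}=a_i\otimes b_j$ and $P_{ij}=|e_{ij}\rangle\langle e_{ij}|$. Then $\rho$ has the form
$$
\sum_{ij}p_{ij}P_{ij}+z|e_{00}\rangle\langle e_{11}|+\bar z|e_{11}\rangle\langle e_{00}|, \tag{6}
$$
with $p_{01}=p_{10}=0$ and $p_{00}p_{11}>|z|^2>0$. By (3) and the scaling under $A\otimes B$, every positive operator (6) with $p_{01}p_{10}=0$ has concurrence $2|z\{e_{00},e_{11}\}|$.

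At $\sigma=\Lambda\rho$ all $\omega_j$ are positive, and $\omega_1$ is simple because $y\ge0$. Hence $\hat{\mathcal C}$ is differentiable there. Let $q$ attain (2) at $\sigma$, and put $Q=\Lambda^\dagger(|q\rangle\langle q|^{T_2})$. The linear function in (2) touches $\hat{\mathcal C}$ from below at $\sigma$, so
$$
\mathrm{Tr}\,Q\rho=-y,\qquad \hat{\mathcal C}[\Lambda(\rho+\epsilon H)]=y-\epsilon\,\mathrm{Tr}\,QH+o(\epsilon). \tag{7}
$$
Conjugating a CP map by transposition gives a CP map, so $Q^{T_2}\ge0$. Also $Q\neq0$, because $\mathrm{Tr}\,Q=\langle q|\Phi_1(I)\otimes\Phi_2(I)^T|q\rangle>0$.

Write $w_{ij}=\mathrm{Tr}\,QP_{ij}$, and suppose that $w_{ij}>w_{kk}$ for some $i,j,k$. For small $\epsilon>0$, the state $\rho+\epsilon(P_{ij}-P_{kk})$ has the same concurrence as $\rho$. By (7), its output has $\hat{\mathcal C}<y$. Now multiply $z$ by $1+\epsilon'$, with $\epsilon'>0$ sufficiently small. The concurrence grows by the factor $1+\epsilon'$, whereas the trace becomes $1+\epsilon'-\epsilon'\sum p_{ij}$. After normalization we have a state in $\mathcal S$ with larger concurrence than $\rho$, which is impossible. Therefore
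$$
w_{00}=w_{11}=:w,\qquad 0\le w_{01},\,w_{10}\le w .
$$
Here $w>0$, since otherwise the positive operator $Q^{T_2}$ would vanish on the basis $a_i\otimes\bar b_j$. The Cauchy–Schwarz inequality for $Q^{T_2}$ gives
$$
|\langle e_{00}|Q|e_{11}\rangle|=|\langle a_0\bar b_1|Q^{T_2}|a_1\bar b_0\rangle|\le\sqrt{w_{01}w_{10}}\le w .
$$
Hence $\mathrm{Tr}\,Q\rho\ge w(p_{00}+p_{11}-2|z|)>0$, which contradicts (7).

*Step 3: general maps.* Replace $\Phi_i(X)$ by $\Phi_i(X)+\epsilon(\mathrm{Tr}X)I$, so that all outputs are positive definite. Apply Step 2 and let $\epsilon\to0$ along a convergent subsequence. This gives $\rho\in\mathcal W$ with $\mathcal C(\rho)\ge\mathcal C(\rho_0)$ and $\mathcal C(\Lambda\rho)\le\mathcal C(\Lambda\rho_0)$. Mixing in more of the product state in (5) lowers $\mathcal C(\rho)$ to $\mathcal C(\rho_0)$ without raising $\mathcal C(\Lambda\rho)$. This proves (i).

To obtain $\rho_-$, maximize $\mathcal N$ on $\mathcal S$ at an extreme point, use Step 1, and take the same limit. Then lower the negativity to $\mathcal N(\rho_0)$ by mixing in a pure product state. The rank can be kept at most two, because every two-dimensional subspace contains a product vector.

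*Step 4: the state $\rho_+$.* Let $q$ be the eigenvector of $\rho_0^{T_2}$ with negative eigenvalue. The states with $\rho^{T_2}q=-\frac12\mathcal N(\rho_0)q$ form a compact convex set, and all have negativity $\mathcal N(\rho_0)$. The convex function $\mathcal C\circ\Lambda$ is maximized on this set at an extreme point $\rho_+$.

For Hermitian $H$, the equation $H^{T_2}q=0$ imposes only 7 real conditions, because $\langle q|H^{T_2}|q\rangle$ is real. With $\mathrm{Tr}\,H=0$ there are 8. The count in Step 1 shows that $\rho_+$ has rank at most two, which completes the proof of (ii).

## III. One-sided noisy channel

### A. Robustness vs concurrence in an arbitrary channel

Every positive two-qubit operator equals $J(\Psi)=(\Psi\otimes\mathrm{id})|\psi^+\rangle\langle\psi^+|$ for some CP map $\Psi$, where $|\psi^+\rangle=|\psi(\pi/4)\rangle$. We have $(\Phi\otimes\mathrm{id})J(\Psi)=J(\Phi\Psi)$ and $\mathrm{Tr}J(\Psi)=\frac12\mathrm{Tr}\,\Psi(I)$.

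Write $\mathcal C(\Psi)=\mathcal C[J(\Psi)]$ and $\mathrm{Ad}_A(X)=AXA^\dagger$. If $\Psi$ has Kraus operators $A_j$, then
$$
\tau_{jk}=\tfrac12(\mathrm{Tr}A_j\,\mathrm{Tr}A_k-\mathrm{Tr}A_jA_k). \tag{8}
$$
Thus passing to the adjoint map preserves both $\mathcal C(\Psi)$ and $\mathrm{Tr}J(\Psi)$. Composing with $\mathrm{Ad}_A$ on either side multiplies $\mathcal C(\Psi)$ by $|\det A|$.

For a pure qubit state $|n\rangle$ with projector $P_n$, define
$$
K_n=|n\rangle\langle n^\perp|,\qquad F_{n,c}=P_n+cP_{n^\perp},\qquad \mathcal D_{n,x}=\mathrm{id}+x\,\mathrm{Ad}_{K_n}\quad(x\ge0).
$$
From $K_nF_{n,c}=cK_n$ and $F_{n,c}K_n=K_n$ we get
$$
\mathcal D_{n,x}\,\mathrm{Ad}_{F_{n,c}}=\mathrm{Ad}_{F_{n,c}}\,\mathcal D_{n,c^2x}. \tag{9}
$$
For $0<c\le1$ and $x=x_c:=c^{-2}-1$, this map is the channel $\mathcal A_{n,c}$ of amplitude damping toward $|n\rangle$. It has $\mathcal C(\mathcal A_{n,c})=c$.

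*For every CP map $\Phi$, one of the amplitude-damped Bell states $J(\mathcal A_{n,c})$ is an MFES:*
$$
\min_{\mathcal C(\rho)=c}\mathcal C[(\Phi\otimes\mathrm{id})\rho]=\min_n\mathcal C(\Phi\mathcal A_{n,c})=c\,\min_n\mathcal C(\Phi\mathcal D_{n,x_c}). \tag{10}
$$

By (i), it suffices to consider $\rho=J(\Psi)\in\mathcal W$. Then $\Psi$ has two Kraus operators $M$ and $B$, with $\tau=\mathrm{diag}(\det M,0)$ and $|\det M|=c$. Applying (8) to $I$ and $BM^{-1}$ shows that $BM^{-1}$ has zero trace and zero determinant. Up to a phase it is therefore $\sqrt xK_n$, and so $\Psi=\mathcal D_{n,x}\mathrm{Ad}_M$.

Normalization and the arithmetic–geometric mean inequality give
$$
1=\tfrac12\mathrm{Tr}[M^\dagger(I+xP_{n^\perp})M]\ge c\sqrt{1+x},
$$
so $x\le x_c$. The final concurrence is $c\,\mathcal C(\Phi\mathcal D_{n,x})$. Raising $x$ to $x_c$ adds a separable operator to $J(\Phi\mathcal D_{n,x})$ and cannot increase this value. This proves (10).

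The state $J(\mathcal A_{0,c})$ is the ansatz state with $2r\cos^2\theta=1$, which was selected in [5] for the one-sided depolarizing channel. Up to a local rotation, the same state is thus most fragile for every one-sided channel.

### B. Evolution of concurrence for mixed states

*Let $\Phi$ be a channel with $\mathcal C(\Phi)=g$, let $\rho$ be a state with $\mathcal C(\rho)=c$, and put $\ell=\max\{g^2,1/2\}$. Then*
$$
\Big[gc-\sqrt{\ell(1-\ell)(1-c^2)}\Big]_+\le\mathcal C[(\Phi\otimes\mathrm{id})\rho]\le gc. \tag{11}
$$
*For all $g,c\in[0,1]$, every value in this interval is attained by some such $\Phi$ and $\rho$.*

The upper bound is that of [2]. For the lower bound we may assume $c>0$. We first evaluate (10) for the map $\mathcal D_{n',x'}$. The composition $\mathcal D_{n',x'}\mathcal D_{n,x}$ has the Kraus operators $I$, $\sqrt{xx'}K_{n'}K_n$, $\sqrt{x'}K_{n'}$ and $\sqrt xK_n$. With $h=\frac12\sqrt{xx'}\,\mathrm{Tr}K_{n'}K_n$, Eq. (8) gives
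$$
\tau=\begin{pmatrix}1&h\\h&0\end{pmatrix}\oplus\begin{pmatrix}0&-h\\-h&0\end{pmatrix}.
$$
The singular values are $\frac12(\sqrt{1+4|h|^2}\pm1)$, $|h|$ and $|h|$. Hence
$$
\mathcal C(\mathcal D_{n',x'}\mathcal D_{n,x})=[1-2|h|]_+\ge\big[1-\sqrt{xx'}\big]_+, \tag{12}
$$
with equality for $n'=n^\perp$.

Now let $\Psi$ be any CP map with $\mathrm{Tr}J(\Psi)=1$. Apply (10) and (12) to the state $J(\Psi^\dagger)$ and the map $\mathcal D_{n,x'}^\dagger=\mathcal D_{n^\perp,x'}$. Taking adjoints gives
$$
\mathcal C(\Psi\mathcal D_{n,x'})\ge\mathcal C(\Psi)-\sqrt{x'[1-\mathcal C(\Psi)^2]}, \tag{13}
$$
which also holds trivially if $\mathcal C(\Psi)=0$. By homogeneity, every CP map therefore satisfies
$$
\mathcal C(\Psi\mathcal D_{n,x'})\ge\mathcal C(\Psi)-\tfrac12\sqrt{x'}\,\mathrm{Tr}\,\Psi(I).
$$

We use this with $\Psi=\mathrm{Ad}_A\,\Phi\,\mathrm{Ad}_{F_{n,\epsilon}}$ and $x'=\epsilon^2x$, where $\det A=1$. Applying (9) and dividing by $\epsilon$ gives
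$$
\mathcal C(\Phi\mathcal D_{n,x})\ge g-\tfrac12\sqrt x\,\mathrm{Tr}[A\,\Phi(F_{n,\epsilon}^2)A^\dagger].
$$
Let $\epsilon\to0$, and use $\inf_A\frac12\mathrm{Tr}\,AXA^\dagger=\sqrt{\det X}$ for $X\ge0$. Together with (10), this yields
$$
\mathcal C[(\Phi\otimes\mathrm{id})\rho]\ge gc-\sqrt{(1-c^2)\max_n\det\Phi(P_n)} . \tag{14}
$$

It remains to bound the determinant. Let $U_0$ and $U_1$ be the matrices with columns $A_j|n\rangle$ and $A_j|n^\perp\rangle$, where $A_j$ are Kraus operators of $\Phi$. Up to a phase, the $\tau$ matrix of $\Phi$ is the symmetric part of $U_0^T\sigma_yU_1$. In operator norms,
$$
g^2\le\|\tau\|^2\le\|U_0\|^2\|U_1\|^2=\|\Phi(P_n)\|\,\|\Phi(P_{n^\perp})\|\le\|\Phi(P_n)\|.
$$
The larger eigenvalue of the state $\Phi(P_n)$ is thus at least $\ell$. Hence $\det\Phi(P_n)\le\ell(1-\ell)$, and (11) follows.

For sharpness, let $\Phi$ be $\mathcal A_{1,\sqrt\ell}$ followed by the dephasing channel that multiplies coherences by $g/\sqrt\ell$. By (3), $\mathcal C(\Phi)=g$. It takes $J(\mathcal A_{0,c})$ to the axial state with
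$$
Z=gc,\qquad p_{01}=\tfrac12\ell(1-c^2),\qquad p_{10}=\tfrac12(1-\ell),
$$
which attains the lower bound. Pure states attain the upper bound. The ansatz states with $r\sin2\theta=c$ connect the two cases, so all intermediate values occur.

The same inequalities apply to entanglement swapping. There the product of the concurrences is a known upper bound, while thresholds and lower bounds have been given for special classes of states [16]. A Bell measurement joining states $J(\Phi)$ and $J(\Psi)$, of concurrences $c_1,c_2>0$, leaves $\frac14J(\Phi\,\mathrm{Ad}_{\sigma_k}\Psi)$ with $k=0,\dots,3$. By (10) and (13),
$$
\mathcal C(\Phi\,\mathrm{Ad}_{\sigma_k}\Psi)\ge c_1c_2-\sqrt{(1-c_1^2)(1-c_2^2)} . \tag{15}
$$
*Every outcome is therefore entangled whenever $c_1^2+c_2^2>1$.* This threshold is sharp: if it fails, (12) shows that $\Phi=\mathcal A_{n,c_1}^\dagger$ and $\Psi=\mathcal A_{n,c_2}$ give a separable outcome.

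### C. Sudden death in a unital channel

Up to unitaries, a unital channel that is not entanglement breaking multiplies the Bloch components by numbers $\lambda_k\ge0$ with $\lambda_1+\lambda_2+\lambda_3>1$ [17]. *Such a channel disentangles some state of concurrence $c$ if and only if*
$$
c^2\le\max_{\{i,j,k\}=\{1,2,3\}}\frac{1-\lambda_k^2}{(\lambda_i+\lambda_j)^2+2\lambda_k(1-\lambda_k)} . \tag{16}
$$

By (10), we must decide whether $\det J(\Phi\mathcal D_{n,x_c})^{T_2}\ge0$ for some $n$. Put $G=J(\Phi)^{T_2}$. Its block $\langle n|G|n\rangle$, taken on the second qubit, is $\frac12\Phi(P_n)$. Hence the determinant is
$$
\det\Big[G+\frac{x_c}2\Phi(P_n)\otimes P_{n^\perp}\Big]=\det G+\frac{x_c}2\mathrm{Tr}\big[(\mathrm{adj}\,G)\,\Phi(P_n)\otimes P_{n^\perp}\big]+\frac{x_c^2}{16}[\det\Phi(P_n)]^2 .
$$
The adjugate of $G$ is Bell diagonal, so the middle term is affine in the squared Bloch components $n_k^2$. So is $\det\Phi(P_n)=\frac14(1-\sum_k\lambda_k^2n_k^2)$. The determinant is thus convex on the simplex $\sum_kn_k^2=1$, and is largest when $n$ lies along an axis.

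Choose that axis, $k$, as the quantization axis. The output of $J(\mathcal A_{0,c})$ has
$$
|\rho_{00,11}|=\tfrac14(\lambda_i+\lambda_j)c,\qquad p_{01}=\tfrac14(1+\lambda_k-2\lambda_kc^2),\qquad p_{10}=\tfrac14(1-\lambda_k).
$$
Its only other coherence obeys $|\rho_{01,10}|=\frac14|\lambda_i-\lambda_j|c\le|\rho_{00,11}|\le\sqrt{p_{00}p_{11}}$. It is therefore separable exactly when $|\rho_{00,11}|^2\le p_{01}p_{10}$, which gives (16).

For the model of [5] with $\Delta=1$, the minimal robustness over all states is consequently $1-(1+2c^2)^{-1/2}$.

## IV. Two-sided noisy channel

We now take depolarizing channels with $s_1\le s_2$, which includes the one-sided case $s_2=1$. Put
$$
\eta=s_1s_2,\qquad \bar s=\tfrac12(s_1+s_2),\qquad\delta=\tfrac12(s_2-s_1).
$$
Note that $\bar s\ge\eta$ and $\delta\le\frac12(1-\eta)$. Axial states stay axial, with
$$
m'=\eta m+\tfrac12(1-\eta),\qquad u'=\bar su-\delta v,\qquad Z'=\eta Z. \tag{17}
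$$

We use the standard device of twirling [18]. Let $\mathcal T$ be the average over the unitaries $e^{i\varphi\sigma_z}\otimes e^{-i\varphi\sigma_z}$. It deletes all non-axial entries and, by convexity, increases neither $\mathcal C$ nor $\mathcal N$. The channel $\Lambda$ commutes with all LU transformations, and so with $\mathcal T$.

### A. Robustness vs concurrence in the depolarizing channel

*The smallest final concurrence over all states of concurrence $c$ is attained by an ansatz state, and equals*
$$
\Big[\eta c-\tfrac12\sqrt{(1-s_1^2)(1-s_2^2)-2\eta(1-\eta)c^2+4\Gamma}\Big]_+, \tag{18}
$$
*where*
$$
\Gamma=\max\big\{(s_2^2-\eta^2)\alpha(1-\alpha)+(s_1^2-\eta^2)\beta(1-\beta):\ \alpha,\beta\ge0,\ \alpha+\beta\le1,\ 4\alpha\beta=c^2\big\}.
$$

By (i) and LU covariance, some minimizer has the form (5). Twirling turns it into an ansatz state, up to a local phase, with the same concurrence $2|\phi_{00}\phi_{11}|$. It does not increase the final concurrence, so this ansatz state is also a minimizer.

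With $\alpha=r\cos^2\theta$ and $\beta=r\sin^2\theta$, Eq. (17) reads
$$
m'=\tfrac12(1+\eta)-\eta(\alpha+\beta),\qquad u'=\bar s-s_2\alpha-s_1\beta,\qquad Z'=\eta c.
$$
Substitution into (3) gives (18).

For $s_1=s_2=s$, the function to be maximized is $s^2(1-s^2)[r(1-r)+c^2/2]$, with $r\ge c$. Hence $r=\max\{c,1/2\}$, as proposed in [5], and this one state is most fragile at all times. For $c\le1/2$, Eq. (18) becomes $[s^2c-\frac12\sqrt{1-s^2}]_+$.

### B. Robustness vs negativity in the depolarizing channel

The ansatz states of negativity $\nu>0$ have $u=m$, $Z=Z(m)$ and $v=\pm v(m)$, where
$$
Z(m)=\sqrt{\nu^2+2\nu m},\qquad v(m)=\sqrt{(1-m)^2-Z(m)^2},
$$
and $0\le m\le m_\nu:=1+\nu-\sqrt{2\nu(1+\nu)}$. By (3) and (17), their final negativities are $[f_\mp(m)]_+$, with
$$
f_\pm(m)=\sqrt{[\bar sm\pm\delta v(m)]^2+\eta^2Z(m)^2}-\eta m-\tfrac12(1-\eta).
$$
*Every state of negativity $\nu$ satisfies*
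$$
\big[\min_mf_-(m)\big]_+\le\mathcal N(\Lambda\rho)\le\big[\max_mf_+(m)\big]_+ , \tag{19}
$$
*so both extremes are attained by ansatz states.*

We first reduce both bounds to axial states. For any entangled state, an LU transformation brings the negative eigenvector of its partial transpose to the form $q=q_1|01\rangle-q_2|10\rangle$. The operator $|q\rangle\langle q|^{T_2}$ is then invariant under $\mathcal T$, so twirling preserves the negativity. For the lower bound we apply this to the input. The resulting axial state has negativity $\nu$ and no larger final negativity.

For the upper bound we may assume $\mathcal N(\Lambda\rho)>0$, and we apply the same construction to the output. This gives an axial input $\rho_1$ with the same final negativity, but only with $\mathcal N(\rho_1)\le\nu$. We restore the value $\nu$ along a path of axial states.

For normalized $q$, the linear function $-2\langle q|(\Lambda\,\cdot)^{T_2}|q\rangle$ is a lower bound on the final negativity, and is exact at $\rho_1$. Among axial states it is maximized by a pure state. That state must be entangled, so it is $|\psi(\theta)\rangle$ up to a local phase. Move from $\rho_1$ to it along a straight line. Its final negativity is
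$$
\sqrt{\delta^2(1-Z^2)+\eta^2Z^2}-\tfrac12(1-\eta)>0 .
$$
This forces $\eta>\delta$, so the expression increases with $Z$. Continue through pure states to $Z=1$. Along the whole path the final negativity is at least $\mathcal N(\Lambda\rho)$, and the initial negativity passes through $\nu$.

It now suffices to prove (19) for axial states. Flipping both qubits if necessary, we assume $0\le u\le m$. By (3), $Z^2=(\nu+m)^2-u^2$.

*Upper bound.* Since $Z\ge Z(m)$, positivity gives $m\le m_\nu$ and $|v|\le v(m)$. Therefore
$$
u'^2+Z'^2\le[\bar su+\delta v(m)]^2-\eta^2u^2+\eta^2(\nu+m)^2 .
$$
The right side is nondecreasing in $u$ because $\bar s\ge\eta$. Setting $u=m$ gives $\sqrt{u'^2+Z'^2}-m'\le f_+(m)$.

*Lower bound.* Eliminating $m$ gives
$$
\sqrt{u'^2+Z'^2}-m'=\eta\nu-\tfrac12(1-\eta)+E,\qquad E=\sqrt{u'^2+\eta^2Z^2}-\eta\sqrt{u^2+Z^2}.
$$
We must find an ansatz state with $v\ge0$ and no larger $E$. The function $d(m)=\bar sm-\delta v(m)$ is nondecreasing and has a zero $m_0\in[0,m_\nu]$. The corresponding ansatz state has $u'=0$, and hence $E\le0$. We may therefore assume $E<0$, that is, $|u'|<\eta u$.

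In this range $E$ increases with both $Z$ and $|u'|$ at fixed $u$. From $m\ge u$ we get $Z\ge Z(u)$, and then $u\le m_\nu$ and $|v|\le v(u)$. Thus $|u'|\ge[d(u)]_+$, and
$$
E\ge\sqrt{[d(u)]_+^2+\eta^2Z(u)^2}-\eta(\nu+u).
$$
If $u\ge m_0$, the right side is the value of $E$ for the ansatz state with $m=u$. If $u<m_0$, it equals $\eta[Z(u)-\nu-u]$. This decreases with $u$, so it is at least the value for the ansatz state with $m=m_0$. This completes the proof of (19).

For $s_1=s_2$, the function $f_+=f_-$ is convex and has zero slope at $m=0$. Pure states ($m=0$) are then most fragile, and the states with $\theta=\pi/4$ ($m=m_\nu$) are most robust, at all times. Differentiating at $t=0$ shows that these two families bound the speed of disentanglement, as was found numerically in [6].

Finally, in the model of [5] the partial transpose is strictly positive at every time after ESD. Hence $\mathcal R$ is continuous on entangled states. The ansatz states of given entanglement form a compact connected curve, so they realize every value of $\mathcal R$ between the two extremes. They therefore fill the entire robustness–entanglement region, for both measures and every $\Delta$. This is the statement that [5] inferred from sampling.

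## V. Conclusion and discussion

We have shown that the extremes of robustness at fixed concurrence or negativity are reached at rank at most two, for all local noise on two qubits. Table I lists the families that contain an extremal state, up to LU transformations.

| Noise | MFES for $\mathcal C$ | MRES for $\mathcal C$ | MFES and MRES for $\mathcal N$ |
|---|---|---|---|
| Any local channel | family (5) | pure | rank $\le2$ |
| Any one-sided channel | ansatz with $2r\cos^2\theta=1$ | pure | rank $\le2$ |
| Depolarizing, any $s_1,s_2$ | ansatz, Eq. (18) | pure | ansatz, Eq. (19) |

*Table I. Extremal families. The column of pure states follows from [2, 5].*

The depolarizing row turns the numerically supported conclusions of [5] into theorems and extends them to all times. The other rows remove the restriction to depolarizing noise. They lead to the sharp evolution inequality (11), the swapping bound (15) and the ESD threshold (16).

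For a general two-sided channel, we have determined the form of an MFES but not its parameters. In particular, we do not know whether the amplitude $\phi_{01}$ in (5) is ever needed. Applying (11) to each qubit in turn gives an explicit two-sided lower bound, which we do not claim to be sharp. The proof also relies on the two-qubit formula (1), so higher dimensions will need a different argument.
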